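\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{pff}{{\emph{Proof:}}}{\ \rule{0.4em}{2ex}\par\smallskip}

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\gm}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\card}{{\mathrm{card}}}
\newcommand{\Cr}{C^*_{\mathrm{r}}}
\newcommand{\SM}{\setminus}

\title[A short proof of a theorem of Phillips]{A short proof of Phillips'
theorem on crossed products of the Cantor set by $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof that the crossed product of a free
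minimal action of $\Z^d$ on the Cantor set has stable rank one, real rank
zero and cancellation, and that traces determine the order on its
projections. All of this comes from one estimate for a spectral projection
in a finite dimensional subalgebra, and the two rank statements come from
the same perturbation. The proof also covers the simple C*-algebras of
almost AF and almost finite Cantor groupoids, and those of aperiodic tilings.
\end{abstract}

\maketitle

In~\cite{Ph}, Phillips studied the crossed product $A = C^* (\Z^d, X)$ of a
free minimal action on the Cantor set. He showed that $A$ has stable rank one
(the invertible elements are dense~\cite{Rf}), real rank zero (the invertible
selfadjoint elements are dense in the selfadjoint elements~\cite{BP}), and
cancellation of projections. He also showed that $A$ has \emph{comparison of
projections}: if $p, q \in M_k (A)$ are projections with
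$\tau (p) < \tau (q)$ for all tracial states $\tau$ on $A$, then
$p \precsim q$ in the sense of Murray and von Neumann. His argument, which
builds on work of Putnam~\cite{Pt} and Forrest~\cite{Fr}, applies to every
almost AF Cantor groupoid with simple reduced C*-algebra, and to several
families of tilings.

In this paper, we reprove these results in their full generality. We use only
basic C*-algebra theory and two textbook theorems: minimal principal
groupoids have simple reduced C*-algebras, and stable rank one implies
cancellation.

Several other proofs are known. The most direct, and the closest to ours,
goes through Matui's almost finite groupoids~\cite{Mt}. For these,
Suzuki~\cite{Su} proved stable rank one by analyzing zero divisors, using
comparison and divisibility of clopen sets. Following a remark of Suzuki,
Ara, B\"onicke, Bosa and Li~\cite{ABBL} then obtained real rank zero and
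comparison by localizing Sections~3 and~4 of~\cite{Ph}. A second route is to
prove $\mathcal{Z}$-stability (\cite{Sz}, \cite{Kr}) and apply R{\o}rdam's
theorems~\cite{Rr2}. A third is tracial approximation with approximately
central cutoffs; see~\cite{ELNW}, where both rank conditions are deduced from
such an approximation together with strict comparison.

Three observations make the present proof shorter. First, all the projections
we need can be taken from spectral projections in a single finite dimensional
subalgebra, and their ranks can be estimated there by a variational argument
(Lemma~\ref{Key}). So we need no invariant measures, no description of the
traces, no comparison of clopen sets, and no reduction to zero divisors.
Second, these projections are close enough to the given ones to yield
comparison directly, without K-theory or cancellation (Theorem~\ref{Comp}).
Third, real rank zero requires no separate argument. For stable rank one, we
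find an element $b$ near the given one and a unitary $u$ such that $u b$ has
finite spectrum, so that $b + t u^*$ is invertible for all small $t > 0$. In
the selfadjoint case, both $b$ and $u$ can be chosen selfadjoint
(Lemma~\ref{Tri}). This remark replaces the approximately commuting
projections and the paths of unitaries in Section~4 of~\cite{Ph}.

The other ingredients are borrowed. Cutting off a small boundary is the idea
of~\cite{Pt} and Lemma~2.7 of~\cite{Ph}, and doing so with one compact
subgroupoid at a time is the strategy of~\cite{Su}. The triangular matrix in
Lemma~\ref{Tri} is the one in Theorem~5.2 of~\cite{Ph}, and the method goes
back to R{\o}rdam~\cite{Rr1}. Perturbing a selfadjoint element by a multiple
of $v + v^*$, for a partial isometry $v$, is how Brown and Pedersen~\cite{BP}
treat purely infinite simple algebras. The Voronoi construction in
Section~\ref{Sec:KR} is that of~\cite{Fr} and Lemma~6.3 of~\cite{Mt}. We prove
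everything we use from these sources.

Section~\ref{Sec:CG} contains background on groupoids. In
Section~\ref{Sec:AF} we extract the one property of the C*-algebra that will
be used. Comparison is proved in Section~\ref{Sec:Tr}, and the two rank
statements in Section~\ref{Sec:Rk}. Section~\ref{Sec:KR} constructs the
towers and finishes the proof of the main theorem, Theorem~\ref{Main}.
Section~\ref{Sec:T} treats tilings. Numbered references to~\cite{Ph} follow
the arXiv version of 2002.

\section{Cantor groupoids}\label{Sec:CG}

In this section, we set up notation and describe the finite dimensional
subalgebras coming from a compact open subgroupoid.

A \emph{Cantor groupoid} is a second countable locally compact Hausdorff
\'etale groupoid $G$ whose unit space $X$ is the Cantor set. We write $r$ and
$s$ for the range and source maps. The \emph{orbit} of $x \in X$ is
$r (s^{-1} (x))$. The groupoid is \emph{minimal} if all orbits are dense, and
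\emph{principal} if each element is determined by its range and source. A
\emph{$G$-set} is a subset of $G$ on which $r$ and $s$ are injective.

There are countably many compact open $G$-sets, and they form a base for the
topology. Their characteristic functions satisfy $\chi_S \chi_T = \chi_{S T}$
and $\chi_S^* = \chi_{S^{-1}}$, and span a dense unital *-subalgebra of
$\Cr (G)$. If $G$ is minimal and principal, then $\Cr (G)$ is simple
(Proposition~4.6 in Chapter~2 of~\cite{Rn}). An action of $\Z^d$ on $X$ gives
a Cantor groupoid $\Z^d \times X$ with reduced C*-algebra $C^* (\Z^d, X)$. It
is principal when the action is free, and minimal when the action is minimal.

\begin{dfn}
A subgroupoid $K \subset G$ is \emph{elementary} if it is compact, open and
principal, and contains $X$. Its orbits are then finite. For $W \subset X$,
we set
\[
D_K (W) = \sup \left\{ \frac{\card (O \cap W)}{\card (O)} \colon
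   O \text{ is an orbit of } K \right\}.
\]
\end{dfn}

\begin{lem}\label{Towers}
Let $K \subset G$ be elementary, and let $F$ be a finite family of compact
open subsets of $K$. Then there is a finite dimensional C*-subalgebra
$B \subset \Cr (G)$ which contains $1$ and $\chi_V$ for all $V \in F$, and
such that $\sigma (\chi_W) \leq D_K (W)$ for every tracial state $\sigma$ on
$B$ and every $W \in F$ with $W \subset X$.
\end{lem}

\begin{pff}
Let $x \in X$. The finitely many elements of $K$ with source $x$ have
distinct ranges, so they lie in compact open $G$-sets
$S_1, \dots, S_m \subset K$ with disjoint ranges. The rest of $K$ is compact,
and its image under $s$ misses $x$. Restricting to a small clopen
neighborhood $E$ of $x$, we may therefore assume that $s (S_i) = E$ for all
$i$, that $K \cap s^{-1} (E) = \bigcup_i S_i$, and that each $\chi_V$, for
$V \in F$, is constant on each $S_i S_j^{-1}$. The tower
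$Y = \bigcup_i r (S_i)$ is a clopen union of $K$-orbits, each of which meets
every level $r (S_i)$ exactly once. The sets $S_i S_j^{-1}$ partition
$K \cap s^{-1} (Y)$.

Cover $X$ by finitely many such towers. Make them disjoint by deleting from
each base $E$ the points in earlier towers, and discard the empty ones. The
functions $\chi_{S_i S_j^{-1}}$ are then matrix units for an algebra $B$, with
one summand for each tower, which contains $1$ and all the $\chi_V$. The
normalized trace of a summand sends $\chi_W$ to the proportion of its levels
contained in $W$. This is at most $D_K (W)$.
\end{pff}

\section{Almost finite and almost AF groupoids}\label{Sec:AF}

In this section, we reduce the hypotheses on the groupoid to a condition on
its C*-algebra.

\begin{dfn}\label{AlmFin}
A Cantor groupoid $G$ is \emph{almost finite} if for every compact open
$C \subset G$ and every $n \geq 1$ there is an elementary subgroupoid $K$
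with $D_K (s (C \SM K)) \leq \frac{1}{n}$.
\end{dfn}

Matui's definition~\cite{Mt} counts the elements of $C K x \SM K x$, rather
than the points of $s (C \SM K)$ in the $K$-orbit of $x$. If $C$ is covered by
$N$ $G$-sets, the two counts agree up to a factor of $N$, so the definitions
are equivalent.

By Definition~2.2 of~\cite{Ph}, an \emph{almost AF} Cantor groupoid $G$ has
elementary subgroupoids $K_1 \subset K_2 \subset \cdots$ whose union $G_0$
has the following property. For every compact $Q \subset G \SM G_0$ and every
$n$, there are compact $G$-sets $S_1, \dots, S_n \subset G_0$ with
$s (S_j) = s (Q)$ and with disjoint ranges. (That definition has a second
condition, which we do not need.) The next proposition is not used for
actions of $\Z^d$ or for tilings.

\begin{prp}\label{AAF}
Almost AF Cantor groupoids are almost finite.
\end{prp}

\begin{pff}
Given $C$ and $n$, choose $S_1, \dots, S_n$ as above for $Q = C \SM G_0$. By
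compactness they lie in some $K_m$. Each $K_m$-orbit $O$ then contains $n$
disjoint copies of $O \cap s (Q)$, so $D_{K_m} (s (Q)) \leq \frac{1}{n}$.

The clopen sets $W_l = s (C \SM K_l)$ decrease to $s (Q)$, because $s |_C$ has
finite fibers. Let $\varphi_l (x)$ be the proportion of the $K_m$-orbit of $x$
which lies in $W_l$. The functions $\varphi_l$ are locally constant and
decrease with $l$, and at each point they are eventually at most
$\frac{1}{n}$. By compactness, $D_{K_m} (W_l) \leq \frac{1}{n}$ for some
$l \geq m$. Since $K_l$-orbits are disjoint unions of $K_m$-orbits, we get
$D_{K_l} (W_l) \leq \frac{1}{n}$.
\end{pff}

\begin{dfn}\label{Cut}
A \emph{cutting sequence} for a unital C*-algebra $A$ consists of finite
dimensional C*-subalgebras $B_n \subset A$ containing $1$, and projections
$g_n \in B_n$, such that:
\begin{itemize}
\item[(1)]
$\sigma (1 - g_n) \leq \frac{1}{n}$ for every tracial state $\sigma$ on $B_n$.
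\item[(2)]
There is a dense unital *-subalgebra $A_0 \subset A$ such that, for each
$a \in A_0$, we have $a g_n \in B_n$ for all large $n$.
\end{itemize}
\end{dfn}

The $B_n$ need not be nested, and the $g_n$ need not be approximately central.

\begin{prp}\label{HasCut}
If $G$ is an almost finite Cantor groupoid, then $\Cr (G)$ has a cutting
sequence.
\end{prp}

\begin{pff}
List the compact open $G$-sets as $V_1, V_2, \dots$, and let $A_0$ be the span
of the $\chi_{V_j}$. Given $n$, choose $K$ as in Definition~\ref{AlmFin} for
$C = V_1 \cup \cdots \cup V_n$. Set $W = s (C \SM K)$ and $g_n = 1 - \chi_W$.
For $j \leq n$, the product $\chi_{V_j} g_n$ is the characteristic function of
$V_j \SM s^{-1} (W)$, which is a compact open subset of $K$. Apply
Lemma~\ref{Towers} to these $n$ sets and $W$ to obtain $B_n$.
\end{pff}

\section{Traces and order on projections}\label{Sec:Tr}

In this section, we prove the main estimate and deduce comparison of
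projections. Simplicity is not needed here.

\begin{cnv}
In this section and the next, $A$ is a unital C*-algebra with a cutting
sequence, in the notation of Definition~\ref{Cut}. We write $T (A)$ for the
set of tracial states on $A$, and $T_n$ for the set of states on $A$ whose
restrictions to $B_n$ are tracial. The positive part of a selfadjoint element
$h$ is $h_+$.
\end{cnv}

Every tracial state on $B_n$ extends to an element of $T_n$. Comparing ranks
in each summand, we see that for projections $e, f \in B_n$,
\begin{equation}\label{Rank}
\om (e) \leq \om (f) \text{ for all } \om \in T_n
\quad \Longrightarrow \quad e \precsim f \text{ in } B_n.
\end{equation}
For $\om \in T_n$, the seminorm $\| x \|_{\om} = \om (x^* x)^{1/2}$ satisfies
\begin{equation}\label{Norm}
\| x y \|_{\om} \leq \| x \| \| y \|_{\om}, \qquad
\| 1 - g_n \|_{\om} \leq n^{-1/2}, \qquad
\| b \|_{\om} = \| b^* \|_{\om} \ \text{ for } b \in B_n.
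\end{equation}

The first lemma is the usual F{\o}lner compactness argument.

\begin{lem}\label{Limit}
Let $h \in A$ be selfadjoint, with $\tau (h) > 0$ for all $\tau \in T (A)$.
Then there is $\dt > 0$ such that $\om (h) > 2 \dt$ for all large $n$ and all
$\om \in T_n$.
\end{lem}

\begin{pff}
Otherwise there are $n (j) \to \infty$ and $\om_j \in T_{n (j)}$ with
$\om_j (h) \leq 1 / j$. Let $\tau$ be a weak* cluster point of $(\om_j)$, so
that $\tau (h) \leq 0$. Let $a \in A_0$ with $\| a \| \leq 1$. For large $n$
and $\om \in T_n$, we have $a g_n \in B_n$, so (\ref{Norm}) gives
\[
\| a \|_{\om} \leq \| a g_n \|_{\om} + n^{-1/2}
 = \| g_n a^* \|_{\om} + n^{-1/2} \leq \| a^* \|_{\om} + n^{-1/2}.
\]
Hence $\tau (a^* a) \leq \tau (a a^*)$, and equality holds by symmetry. By
density and polarization, $\tau$ is a trace. This contradicts
$\tau (h) \leq 0$.
\end{pff}

The second lemma finds in $B_n$ a projection, of the expected rank, on which
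a given element is small. It is a one sided relative of the Szeg\H{o} type
limit theorems for compressions (see~\cite{Ar}).

\begin{lem}\label{Key}
Let $a \in A$ and $\dt > 0$. For every large $n$ there is a projection
$f \in B_n$ such that $f \leq g_n$, $\| a f \| \leq 1$, and
\[
\om (f) > \om \big( (1 - a^* a)_+ \big) - \dt
\quad \text{for all } \om \in T_n.
\]
\end{lem}

\begin{pff}
Set $h = 1 - a^* a$. We have $\| h_+ \| \leq 1$ and
$h_+^{1/m} h h_+^{1/m} \to h_+$ as $m \to \infty$. By density, there are
$x \in A_0$ and a selfadjoint $k \in A_0$ such that
\[
\| x \| \leq 1, \qquad k \leq h, \qquad \| x^* k x - h_+ \| < \dt / 2.
\]
(To arrange $k \leq h$, subtract a small scalar.) Let $n$ be so large that,
with $g = g_n$, the elements $k g$ and $x g$ are in $B_n$, and that
$4 \| k \| n^{-1/2} < \dt / 2$. Let $f \in B_n$ be the spectral projection of
$g k g$ for $(0, \infty)$. Then $f \leq g$ and
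\[
f - f a^* a f = f h f \geq f k f \geq 0,
\]
so $\| a f \| \leq 1$.

Let $\om \in T_n$, and set $y = g x g \in B_n$. Since $g k g \leq 1$, we have
$g k g \leq f$. Thus
\[
\om (f) \geq \om (f y y^* f) = \om (y^* f y) \geq \om (y^* k y).
\]
It remains to replace $y$ by $x$. We have $x - y = x (1 - g) + (1 - g) x g$,
and the second term is in $B_n$. So by~(\ref{Norm}),
\[
\| x - y \|_{\om} \leq \| x (1 - g) \|_{\om} + \| g x^* (1 - g) \|_{\om}
 \leq 2 n^{-1/2}.
\]
The Cauchy--Schwarz inequality now gives
\[
| \om (x^* k x) - \om (y^* k y) | \leq 2 \| k \| \| x - y \|_{\om} < \dt / 2.
\]
Therefore $\om (f) > \om (x^* k x) - \dt / 2 > \om (h_+) - \dt$.
\end{pff}

Recall that projections $p$ and $q$ with $\| p (1 - q) \| < 1$ satisfy
$p \precsim q$. Indeed, $p q p$ is then invertible in $p A p$, and
$v = q (p q p)^{-1/2}$ satisfies $v^* v = p$ and $v v^* \leq q$.

\begin{thm}\label{Comp}
A unital C*-algebra $A$ with a cutting sequence has comparison of projections.
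\end{thm}

\begin{pff}
The algebras $M_k (B_n)$ and the projections $1 \otimes g_n$ form a cutting
sequence for $M_k (A)$. So it is enough to consider projections $p, q \in A$
with $\tau (p) < \tau (q)$ for all $\tau \in T (A)$. Choose $\dt$ as in
Lemma~\ref{Limit} for $h = q - p$. Apply Lemma~\ref{Key} to $a = 2 p$ and to
$a = 2 (1 - q)$, for which $(1 - a^* a)_+$ equals $1 - p$ and $q$
respectively. For large $n$, we get projections $f, e \in B_n$ with
$\| p f \| \leq \frac{1}{2}$ and $\| e (1 - q) \| \leq \frac{1}{2}$, such that
\[
\om (1 - f) < \om (p) + \dt < \om (q) - \dt < \om (e)
\quad \text{for all } \om \in T_n.
\]
The two norm estimates and~(\ref{Rank}) give
$p \precsim 1 - f \precsim e \precsim q$.
\end{pff}

\section{Real rank and stable rank}\label{Sec:Rk}

In this section, we obtain both rank statements from one perturbation.

\begin{lem}\label{Tri}
Let $B \subset A$ be a finite dimensional C*-subalgebra containing $1$. Let
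$p, e, f \in B$ be projections, equivalent in $B$, with $e, f \leq 1 - p$. Let
$\ep > 0$, and let $a \in A$ satisfy
\[
(1 - p) a (1 - p) \in B, \qquad \| e a \| \leq \ep, \qquad
\| a f \| \leq \ep.
\]
Then $a$ is within $3 \ep$ of an invertible element. If $a = a^*$ and $e = f$,
this element can be chosen selfadjoint.
\end{lem}

\begin{pff}
Set $b = (1 - e) a (1 - f)$, so that $\| a - b \| \leq 2 \ep$. The projections
$e' = 1 - p - e$ and $f' = 1 - p - f$ have the same rank in each summand of
$B$. So there is a unitary $u \in B$ with
\[
u e u^* = p, \qquad u p u^* = f, \qquad u e' u^* = f'.
\]
If $e = f$, we take the selfadjoint unitary $u = v + v^* + e'$, where
$v \in B$ satisfies $v^* v = p$ and $v v^* = e$.

We have $p u b = u e b = 0$ and $u b f = 0$. So, relative to
$1 = p + f' + f$,
\[
u b = \begin{pmatrix} 0 & 0 & 0 \\ \ast & z & 0 \\ \ast & \ast & 0
\end{pmatrix},
\qquad z = f' u b f' = u e' a f'.
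\]
Since $e', f' \leq 1 - p$, the element $z$ is in $B$, and so has finite
spectrum. A triangular matrix with invertible diagonal entries is invertible,
so $u b$ also has finite spectrum. Choose $t \in (0, \ep)$ such that
$u b + t$ is invertible. Then $b + t u^* = u^* (u b + t)$ is invertible and is
within $3 \ep$ of $a$. It is selfadjoint if $a = a^*$ and $e = f$.
\end{pff}

\begin{thm}\label{Ranks}
A simple unital C*-algebra $A$ with a cutting sequence has stable rank one and
real rank zero.
\end{thm}

\begin{pff}
Let $a \in A_0$ be noninvertible, and let $\ep > 0$. It suffices to find an
invertible element within $3 \ep$ of $a$ which is selfadjoint if $a$ is. Set
\[
h_1 = (1 - \ep^{-2} a^* a)_+, \qquad h_2 = (1 - \ep^{-2} a a^*)_+.
\]
At least one of $a^* a$ and $a a^*$ is not invertible, so at least one $h_i$
is nonzero. Every $\tau \in T (A)$ is faithful, by simplicity, and satisfies
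$\tau (h_1) = \tau (h_2)$, by polynomial approximation. So
$\tau (h_1) = \tau (h_2) > 0$. Choose $\dt > 0$ as in Lemma~\ref{Limit} for
both $h_1$ and $h_2$.

Apply Lemma~\ref{Key} to $\ep^{-1} a$ and to $\ep^{-1} a^*$. For large $n$, we
get projections $f, e \leq g_n$ in $B_n$ with $\| a f \| \leq \ep$ and
$\| e a \| \leq \ep$, such that
\[
\om (e), \, \om (f) > \dt > \tfrac{1}{n} \geq \om (1 - g_n)
\quad \text{for all } \om \in T_n.
\]
We may assume also that $a g_n \in B_n$. By~(\ref{Rank}), we may replace $e$
and $f$ by subprojections which are equivalent in $B_n$ to $p = 1 - g_n$. If
$a = a^*$, take $e = f$. Now apply Lemma~\ref{Tri}.
\end{pff}

The following corollary contains Theorems~3.4, 4.7 and~5.2 and
Corollaries~5.3 and~5.4 of~\cite{Ph}.

\begin{cor}\label{Gpd}
Let $G$ be a Cantor groupoid which is almost finite or almost AF, and suppose
that $A = \Cr (G)$ is simple. Then:
\begin{itemize}
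\item[(1)]
$A$ has stable rank one and real rank zero.
\item[(2)]
$A$ has comparison and cancellation of projections.
\item[(3)]
If $\eta \in K_0 (A)$ and $\tau_* (\eta) > 0$ for all $\tau \in T (A)$, then
$\eta$ is the class of a projection in some $M_k (A)$.
\end{itemize}
\end{cor}

\begin{pff}
By Propositions~\ref{AAF} and~\ref{HasCut}, Theorems~\ref{Comp}
and~\ref{Ranks} apply to $A$. Stable rank one implies cancellation
(Proposition~6.5.1 of~\cite{Bl}). For~(3), write $\eta = [q] - [p]$. By
comparison, $p$ is equivalent to some $p' \leq q$, and $\eta = [q - p']$.
\end{pff}

\section{Kakutani-Rokhlin decompositions}\label{Sec:KR}

In this section, we verify almost finiteness for free actions of $\Z^d$. Since
the decompositions need not refine one another, one Voronoi tessellation at a
time is enough. We use a formulation which also covers tilings.

\begin{cnv}\label{Del}
Let $G$ be a principal Cantor groupoid, and let $c \colon G \to \R^d$ be a
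locally constant homomorphism. We assume:
\begin{itemize}
\item[(1)]
For every $t > 0$, the open set
$G (t) = \{ \gm \in G \colon | c (\gm) | \leq t \}$ is compact. Here
$| \cdot |$ is the Euclidean norm.
\item[(2)]
There are $r_0, R_0 > 0$ such that, for every $x \in X$, the points $c (\gm)$
for distinct $\gm \in s^{-1} (x)$ are at least $r_0$ apart, and every ball of
radius $R_0$ in $\R^d$ contains one of them.
\end{itemize}
If $\gm$ has source $x$ and range $y$, we write $y - x = c (\gm)$. This
identifies each orbit, up to translation, with a subset of $\R^d$.
\end{cnv}

For a free action of $\Z^d$, these conditions hold for $G = \Z^d \times X$ and
$c (m, x) = m$. Every orbit is then identified with $\Z^d$.

\begin{prp}\label{Vor}
A groupoid $G$ as in Convention~\ref{Del} is almost finite.
\end{prp}

\begin{pff}
Let $C \subset G$ be compact and open. Choose $\rho > 0$ with
$C \subset G (\rho)$, and let $t \geq \rho$.

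We first choose the centers. The set $G (t) \SM X$ is compact, and its image
under $(r, s)$ misses the diagonal. So there is a clopen partition
$V_1, \dots, V_m$ of $X$ such that no element of $G (t) \SM X$ has its range
and source in the same $V_j$. Define
\[
U_0 = \varnothing, \qquad
U_j = U_{j - 1} \cup
  \big( V_j \SM r ( G (t) \cap s^{-1} (U_{j - 1}) ) \big), \qquad U = U_m.
\]
Then $U$ is clopen. Within each orbit, distinct points of $U$ are more than
$t$ apart, and every point is within $t$ of a point of $U$.

For $x \in X$, let $v (x)$ be the shortest of the vectors $u - x$, for
$u \in U$ in the orbit of $x$, with ties broken lexicographically. Call the
corresponding $u$ the \emph{center} of $x$. The function $v$ takes values in
the finite set $c (G (t))$. It is locally constant, because a vector $w$ in
this set is a candidate for $v (x)$ exactly when $x$ is in the clopen set
$s (c^{-1} (w) \cap r^{-1} (U))$. Therefore
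\[
K = \{ \gm \in G \colon c (\gm) = v (s (\gm)) - v (r (\gm)) \}
\]
is a clopen subgroupoid with $X \subset K \subset G (2 t)$, and so is
elementary. An orbit $O$ of $K$ consists of all points with a given center
$u$.

We estimate the proportion of $O$ which lies in $s (C \SM K)$, for large $t$.
Below, $\alpha$ and $\beta$ are positive constants depending only on $d$,
$r_0$, $R_0$ and $\rho$. Every point of the $G$-orbit within $t / 2$ of $u$ is
in $O$, so $\card (O) \geq \alpha t^d$.

Let $x \in O \cap s (C \SM K)$. Then some $y$ with $| y - x | \leq \rho$ has a
center $u' \neq u$. Since $| x - u | \leq | x - u' |$ and
$| y - u' | \leq | y - u |$, the point $x$ is within $\rho$ of the hyperplane
equidistant from $u$ and $u'$. Also $| x - u | \leq t$. For fixed $u'$, this
confines $x$ to a box with sides $2 \rho, 2 t, \dots, 2 t$, which contains at
most $\beta t^{d - 1}$ points of the orbit. Moreover
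$| u' - u | \leq 2 t + \rho \leq 3 t$. The balls of radius $t / 2$ about the
possible points $u'$ are disjoint and lie in a ball of radius $7 t / 2$, so
there are at most $7^d$ of them. Hence
\[
D_K (s (C \SM K)) \leq \frac{7^d \beta}{\alpha t},
\]
which tends to $0$ as $t \to \infty$.
\end{pff}

\begin{thm}\label{Main}
(Phillips~\cite{Ph}.)
For every $d \geq 1$ and every free minimal action of $\Z^d$ on the Cantor set
$X$, the algebra $C^* (\Z^d, X)$ has stable rank one, real rank zero, and
comparison and cancellation of projections. In particular, traces determine
the order on its $K_0$-group.
\end{thm}

\begin{pff}
The groupoid $\Z^d \times X$ is minimal and principal, so its reduced
C*-algebra is simple. It is almost finite by Proposition~\ref{Vor}. Apply
Corollary~\ref{Gpd}.
\end{pff}

\begin{rmk}
Minimality was used only to make the traces faithful in Theorem~\ref{Ranks}.
So comparison of projections holds for all free actions of $\Z^d$ on the
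Cantor set, and for all almost AF Cantor groupoids. Stable rank one can fail
for a free action which is not minimal, by Example~8.8 of~\cite{Ph}.
\end{rmk}

\section{Tilings}\label{Sec:T}

In this section, we recover the applications to tilings in~\cite{Ph}.

Consider an aperiodic repetitive tiling of $\R^d$ which has finite local
complexity with respect to translations. Mark an interior point, the puncture,
in each prototile. The tilings in the hull with a puncture at the origin form
a Cantor set $\Omega_{\mathrm{punc}}$. The groupoid $R_{\mathrm{punc}}$
consists of the pairs $(T, \, T + w)$ of elements of
$\Omega_{\mathrm{punc}}$, topologized as a closed subset of
$\Omega_{\mathrm{punc}} \times \R^d$ through $(T, w)$. It is a minimal
principal Cantor groupoid; see~\cite{KP}. Its almost finiteness, which we
obtain from Proposition~\ref{Vor}, is also proved in~\cite{IWZ}.

\begin{thm}\label{Til}
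For such a tiling, the conclusions of Corollary~\ref{Gpd} hold for
$\Cr (R_{\mathrm{punc}})$.
\end{thm}

\begin{pff}
Set $c (T, \, T + w) = w$. This is a continuous proper homomorphism. By finite
local complexity it takes finitely many values in each ball, so it is locally
constant. It maps $s^{-1} (T)$ bijectively onto the set of punctures of $T$.
Since there are finitely many prototiles and the punctures are interior
points, Convention~\ref{Del}(2) holds. Apply Proposition~\ref{Vor} and
Corollary~\ref{Gpd}.
\end{pff}

This includes the substitution tilings of~\cite{Pt} and Corollary~7.2
of~\cite{Ph}, with no conditions on the borders of the tiles. The other two
families in~\cite{Ph}, the projection method and grid method tilings of
Theorems~7.3 and~7.4, have C*-algebras stably isomorphic to crossed products
as in Theorem~\ref{Main}, by~\cite{FHK} and~\cite{Kl}. Stable rank one, real
rank zero and comparison of projections pass across a stable isomorphism, so
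these cases follow from Theorem~\ref{Main} just as they do in~\cite{Ph}.

\end{document}
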